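\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Cohomogeneity one actions on Lorentzian symmetric spaces]{Cohomogeneity one actions on Minkowski spaces and on indecomposable Lorentzian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C35; Secondary 53C50, 57S20}

\begin{abstract}
We classify the isometric cohomogeneity one actions on the Minkowski, anti-de Sitter and Cahen--Wallach spaces of every dimension. Proper actions are determined up to orbit equivalence, and arbitrary actions up to their orbit foliation on an open dense set.
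\end{abstract}

\keywords{Cohomogeneity one actions, Lorentzian symmetric spaces, parabolic subalgebras, nilpotent construction, rational normal curves}

\maketitle

\section{Introduction}

A connected Lie group of isometries of a pseudo-Riemannian manifold has cohomogeneity one when its largest orbits are hypersurfaces. A list of these groups for a given space describes its nondegenerate homogeneous hypersurfaces. It also describes the symmetry assumptions that reduce invariant field equations to ordinary differential equations. Symmetric spaces are the natural place to look for such lists.

In Riemannian signature, the irreducible compact case is due to Kollross \cite{Ko}. For noncompact type, Berndt and Tamaru \cite{BT} proved a structure theorem whose hardest ingredient is the nilpotent construction. Berndt and Dom\'inguez-V\'azquez \cite{BD} developed tools for this construction and settled several spaces of rank two, and Sanmart\'in-L\'opez and Solonenko \cite{SS} finished the classification. Spaces of mixed type are treated in \cite{OST}.

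Much less is known in Lorentzian signature, where isometric actions need not be proper. By Cahen and Wallach \cite{CW}, an indecomposable Lorentzian symmetric space of dimension at least two is, up to coverings, a de Sitter space, an anti-de Sitter space or a Cahen--Wallach space. The de Sitter case reduces at once to real hyperbolic space. On Minkowski space, the cohomogeneity one actions were classified in dimensions two and three by Berndt, D\'iaz-Ramos and Vanaei \cite{BDV}, and in dimension four by Ahmadi, Safari and Hassani \cite{ASH}. On anti-de Sitter space, Ahmadi and Kashani \cite{AK} studied dimension three. D\'iaz-Ramos, Kashani and Vanaei \cite{DKV} classified the actions of closed subgroups of $U_{1,k}$ in dimension $2k+1$ and gave further examples. The local descriptions of Lorentzian isoparametric hypersurfaces by Magid \cite{Ma} and Xiao \cite{Xi} involve arbitrary functions and do not single out the homogeneous ones. To our knowledge, the classification in arbitrary dimension has remained open for Minkowski, anti-de Sitter and Cahen--Wallach spaces.

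In this article we solve these three problems, for connected groups that need not be closed or act properly. The answers are Theorems~\ref{th:CW}, \ref{th:Mink} and~\ref{th:AdS}. There are four families of actions on Cahen--Wallach spaces, four on Minkowski spaces and six on anti-de Sitter spaces. The last anti-de Sitter family is built from real, complex and quaternionic rational normal curves of any degree $d$. For $d=1$ it contains the Hopf lifts of the actions of Berndt and Br\"uck \cite{BB} on complex hyperbolic spaces. We have not found the actions with $d\geq2$ in the literature.

Our method comes from \cite{BD}. The nilpotent construction removes a subspace from the first layer of the nilradical of a parabolic subalgebra. In \cite{BD}, the grading element is used to reduce the problem to two transitivity conditions on the normalizer of this subspace, one on a smaller space and one on a sphere. The subspace is then recovered from the weights of its normalizer. For the Grassmannian of $SO^0_{2,m+2}$, one of the layers is $\R^2\otimes\R^m$, the normalizer must be transitive on a hyperbolic plane, and no new action arises \cite[Section~5]{BD}. Anti-de Sitter space leads to the same layer. However, the hyperbolic plane is replaced by a punctured plane, on which $\C^*$ is already transitive, and many more subspaces qualify.

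Let us make the scope of the classification precise. We determine the maximal connected groups of cohomogeneity one. Every connected group of cohomogeneity one lies in a unique maximal one and defines the same foliation on an open dense set. If it acts properly, it has exactly the same orbits. For nonproper actions the remaining orbits can vary, as was discovered in \cite{BDV}; they can even reproduce the orbits of an arbitrary orthogonal representation (see the end of Section~\ref{sec:waves}). As in \cite{SS}, we allow repetitions in the lists. For one quaternionic subfamily on Cahen--Wallach spaces, the allowed parameters are given by a finite linear criterion instead of a normal form.

Section~\ref{sec:prelim} contains two general lemmas and the models of the spaces. In Section~\ref{sec:nilpotent} we formulate and solve the Lorentzian nilpotent construction problem. Section~\ref{sec:waves} deals with Cahen--Wallach and Minkowski spaces, and Section~\ref{sec:AdS} with de Sitter and anti-de Sitter spaces.

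\section{Lorentzian symmetric spaces and their isometries}\label{sec:prelim}

\subsection{First integrals}
Let $M$ be a connected real analytic Lorentzian manifold of dimension $n$, and let $\g g$ be the Lie algebra of its isometry group, viewed as an algebra of vector fields. For a subalgebra $\g h$ we write $H$ for the corresponding connected subgroup and put $\g h(p)=\{X_p:X\in\g h\}$. By analyticity, $\dim\g h(p)$ attains its maximum on an open dense set. Cohomogeneity one means that this maximum is $n-1$.

For a nonconstant analytic function $f$ on a connected open subset of $M$, we define
\[
\g g_f=\{X\in\g g: Xf=0\}.
\]
Then $\dim\g g_f(p)\leq n-1$ on a nonempty open set, and hence everywhere. To show that $\g g_f$ has cohomogeneity one, it therefore suffices to find elements of $\g g_f$ that span a hyperplane at one point. We say that a cohomogeneity one action of $H$ is \emph{of type $f$} if $\g h\subset\g g_f$ after conjugation by an isometry.

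\begin{lemma}\label{lemma:type}
Let $\g h\subset\g g_f$ have cohomogeneity one. Then $\g g_f$ is the largest subalgebra of cohomogeneity one containing $\g h$, and every $H$-orbit of codimension one is open in a $G_f$-orbit. If $H$ acts properly, then $H$ and $G_f$ have the same orbits.
\end{lemma}

\begin{proof}
If $\g h'\supset\g h$ has cohomogeneity one, then $\g h'(p)=\g h(p)$ wherever $\dim\g h(p)=n-1$. This gives the first two claims. If $H$ acts properly, its orbits are closed submanifolds, and at most two of them have codimension greater than one \cite{Be}. The orbits of codimension one are $G_f$-invariant, because $\g g_f$ is tangent to them. The others are the connected components of a $G_f$-invariant set, so they are invariant too.
\end{proof}

Suppose that a connected group $H$ of isometries has a nondegenerate orbit of codimension one. Its Killing fields stay orthogonal to the normal geodesics of that orbit, so $H$ has cohomogeneity one. Hence every nondegenerate homogeneous hypersurface in our spaces is congruent to an open part of an orbit of one of the groups $G_f$ listed below.

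\subsection{Affine actions}\label{subsec:affine}
For Euclidean motions, the following fact is well known; see \cite{DS}.

\begin{lemma}\label{lemma:affine}
Let $H$ be a connected Lie group of affine transformations of a real vector space $T$. If the linear part of $H$ is completely reducible, then some orbit is an affine subspace.
\end{lemma}

\begin{proof}
The linear part $\g l$ of $\g h$ is reductive. Let $\g t\subset T$ be the space of translations in $\g h$. Write $T=\g t\oplus T_0\oplus T_1$ as an $\g l$-module, where $T_0$ is trivial and $T_1$ has no nonzero fixed vector. The translational parts define a cocycle $\tau\colon\g l\to T_0\oplus T_1$. The cohomology of a reductive Lie algebra with values in a finite-dimensional semisimple module without nonzero fixed vectors vanishes \cite[Theorem~10]{HS}. So, after moving the origin, $\tau$ takes values in $T_0$. Then $\g h(p)=\g t\oplus\tau(\g l)$ for all $p\in\g t\oplus\tau(\g l)$, and this subspace is an orbit.
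\end{proof}

Assume that $T$ is Euclidean and $H$ acts isometrically. Any two affine orbits are parallel, since the distance to each is constant on the other. Suppose also that $H$ has cohomogeneity one, and choose the origin so that a linear subspace $V^\perp$ is an orbit. If $\dim V=1$, the orbits are the hyperplanes parallel to $V^\perp$. If $\dim V\geq2$, the isotropy group of the origin has an open orbit in the unit sphere of $V$, so it is transitive on that sphere. The other orbits are then the tubes around $V^\perp$.

\subsection{Cahen--Wallach and Minkowski spaces}
Let $E$ be a Euclidean space of dimension $n-2$ and $S$ a symmetric endomorphism of $E$. Let $P_S$ be the manifold $\R\times E\times\R$, with coordinates $(u,w,v)$ and metric
\[
2\,du\,dv+\langle Sw,w\rangle\,du^2+|dw|^2 .
\]
Let $\g k$ be the centralizer of $S$ in $\g{so}(E)$. We identify $B\in\g k$ with the Killing field $(Bw)\cdot\partial_w$. Let $\cS$ be the space of solutions $\xi\colon\R\to E$ of $\xi''=S\xi$. Each $\xi\in\cS$ defines a Killing field and its time one map,
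\[
X_\xi=\xi(u)\cdot\partial_w-\langle\xi'(u),w\rangle\partial_v,\qquad
\tau_\xi(u,w,v)=\bigl(u,\,w+\xi,\,v-\langle\xi',w+\tfrac12\xi\rangle\bigr).
\]
We have $[X_\xi,X_\zeta]=(\langle\xi',\zeta\rangle-\langle\xi,\zeta'\rangle)\partial_v$ and $[\partial_u+B,X_\xi]=X_{\xi'-B\xi}$. Identifying $\xi$ with $X_\xi$, we obtain a Lie algebra
\[
\g q_S=\R\partial_u\oplus\g k\oplus\cS\oplus\R\partial_v,
\]
in which $\partial_v$ is central and $\cS\oplus\R\partial_v$ is a Heisenberg ideal. For a subspace $\g w\subset\cS$ we put $\g w(u)=\{\xi(u):\xi\in\g w\}$.

If $S$ is invertible and $n\geq3$, then $P_S$ is a \emph{Cahen--Wallach space}, and $\g g=\g q_S$ \cite{CW,KO}. If $S=0$, then $P_S$ is the Minkowski space $\R^{1,n-1}$, with quadratic form $q=2uv+|w|^2$. In this case the Killing fields whose linear part preserves the null line $\R\partial_v$ form the algebra $\R D\oplus\g q_0$, where $D=u\partial_u-v\partial_v$.

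\subsection{Anti-de Sitter spaces}\label{subsec:AdS}
Now let $\dim E=n-3\geq0$. Write $\R^{2,n-1}=\R^2\oplus E\oplus\R^2$, with $q(x,w,y)=2\langle x,y\rangle+|w|^2$. The anti-de Sitter space is $AdS^n=\{q=-1\}$. Here $\g g=\g{so}_{2,n-1}$, and the covering spaces have the same Killing fields. We identify $\R^2$ with $\C$, and write $I$ and $J$ for multiplication by $1$ and $i$.

Let $\g p_1$ be the parabolic subalgebra that preserves the $y_1$-axis. On the set $x_1>0$ we use the coordinates
\[
x_1\in\R_{>0},\qquad (x_2,w,y_2)/x_1\in\R^{1,n-2}.
\]
On the second factor, $\g p_1$ acts as the algebra of all infinitesimal similarities, that is, the affine vector fields $X$ with $\mathcal L_Xg=2cg$ for some $c\in\R$, where $g$ is the Minkowski metric. On the first factor we then have $Xx_1=-cx_1$.

The parabolic subalgebra that preserves the null plane $\{x=0,\,w=0\}$ is
\[
\g p_2=\g{gl}_2(\R)\oplus\g{so}(E)\oplus\Hom(\R^2,E)\oplus\R Z .
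\]
Its element $A+B+U+tZ$ is the linear map
\[
(x,w,y)\mapsto(Ax,\;Bw+Ux,\;-A^\top y-U^\top w+tJx).
\]
The last two summands form the nilradical, and $\ad(I)$ acts on them by $-1$ and $-2$. Up to sign, $[U,U']=(\langle Ue_1,U'e_2\rangle-\langle Ue_2,U'e_1\rangle)Z$. On $AdS^n$ we have $x\neq0$, and the map $(x,w,y)\mapsto(x,w)$ is a submersion onto $(\R^2\setminus\{0\})\times E$ whose fibres are the orbits of $Z$.

\section{The nilpotent construction}\label{sec:nilpotent}

In this section $S$ is invertible. The case $S=-\mathrm{id}$ will also serve for anti-de Sitter spaces, since the formula $\xi(u)=U(e^{iu})$ identifies $\cS$ with $\Hom(\R^2,E)$.

Let $B\in\g k$, let $V$ be a nonzero subspace of $E$, and put $V(u)=e^{uB}V$. Define
\begin{align*}
\g w_V&=\{\xi\in\cS:\xi(u)\perp V(u)\text{ for all }u\},\\
K_V&=\{k\in O(E):kS=Sk,\ kV(u)=V(u)\text{ for all }u\}.
\end{align*}
In analogy with \cite[Proposition~3.2]{BD}, we call the pair $(B,V)$ \emph{admissible} if
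\begin{enumerate}[{\rm (i)}]
\item $\g w_V(0)=V^\perp$, and
\item $K_V$ is transitive on the unit sphere of $V$.
\end{enumerate}
Both conditions depend only on the curve $V(u)$, and (ii) is automatic if $\dim V=1$. For an admissible pair, the algebra
\begin{equation}\label{eq:nil}
\R(\partial_u+B)\oplus\g k_V\oplus\g w_V\oplus\R\partial_v
\end{equation}
annihilates $f=|\pr_{V(u)}w|^2$, where $\pr$ denotes orthogonal projection. It spans a hyperplane at each point with $u=0$ and $f\neq0$, so it has cohomogeneity one on $P_S$.

We now determine the admissible pairs, beginning with condition (ii). For $\F\in\{\R,\C,\HH\}$, we give the matrix space $\F^{r\times k}$ the inner product $\operatorname{Re}\tr(a^*b)$, and we regard $\F^r$ as a right $\F$-vector space.

\begin{proposition}\label{prop:sphere}
Condition {\rm (ii)} holds if and only if, after a change of $B$ that does not alter the curve $V(u)$, there is an orthogonal splitting $E=\F^{r\times k}\oplus E'$, invariant under $S$ and $B$, with the following properties. On $\F^{r\times k}$, the maps $S$ and $B$ are left multiplications by a Hermitian and a skew-Hermitian matrix. Moreover, $V=\eta\,\F^{1\times k}$ for a vector $\eta$ that generates the $\F$-vector space $\F^r$ under these two matrices.
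\end{proposition}

\begin{proof}
Given such a splitting, right multiplication by the unitary group $U_k(\F)$ shows that (ii) holds.

Conversely, assume (ii). Since $B$ normalizes $\g k_V$, its component orthogonal to $\g k_V$ with respect to the trace form commutes with $\g k_V$. Replacing $B$ by this component does not change $V(u)$. Now $V$ is an irreducible module for the identity component $K_V^0$, and $S$ and $B$ commute with $K^0_V$. By Schur's lemma we can identify $V$ with $\F^{1\times k}$, where $\F$ is the commutant acting on the left. The subspace $\sum_{a,b}S^aB^bV$ is an orthogonal sum of $r$ copies of the module $V$, one of which is $V$ itself. So it can be identified with $\F^{r\times k}$, and its commutant consists of the left multiplications by $\F^{r\times r}$. The assertion follows.
\end{proof}

Condition (i) is decided by weights. In the situation of Proposition~\ref{prop:sphere}, let $\cU$ be the complex vector space $\F^r$ if $\F\neq\R$, and its complexification if $\F=\R$. Let $L\subset\cU$ be the complex span of $\eta\F$. Thus $\dim_\C L=2$ if $\F=\HH$, and $\dim_\C L=1$ otherwise. To each joint eigenvalue $(ib,\sigma)$ of $(B,S)$ on $\cU$ we attach the edge
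\[
e=\{-ib+\sqrt\sigma,\;-ib-\sqrt\sigma\}\subset\C .
\]
Let $\Gamma$ be the finite graph formed by these edges. We write $\cU_e$ for the joint eigenspace belonging to $e$, and $\pi_e$ for the orthogonal projection onto it.

\begin{proposition}\label{prop:graph}
Condition {\rm (i)} is equivalent to the following one. Whenever vectors $z_\mu\in L$, one for each vertex $\mu$ of $\Gamma$, satisfy $\pi_ez_\mu=\pi_ez_\nu$ for all edges $e=\{\mu,\nu\}$, the sum over all edges of these common values lies in $L$.

For $\F\in\{\R,\C\}$, this holds if and only if $\Gamma$ is connected.
\end{proposition}

\begin{proof}
The space $\g w_V$ contains all solutions with values in $E'$, and its remaining part splits according to the $k$ columns. So we may replace $(E,V)$ by $(\cU,L)$.

Put $\cU(\mu)=\bigoplus_{e\ni\mu}\cU_e$. Since $S$ is invertible, the operator $\xi\mapsto\xi'-B\xi$ is diagonalizable on $\cS$. Its eigenspace for $\mu$ consists of the solutions $e^{\mu u}e^{uB}z$ with $z\in\cU(\mu)$. The operator preserves $\g w_V$, and such a solution lies in $\g w_V$ exactly when $z\perp L$. Therefore
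\[
\g w_V(0)=\sum_\mu\bigl(\cU(\mu)\cap L^\perp\bigr),\qquad
\g w_V(0)^\perp=\bigcap_\mu\bigl(\cU(\mu)^\perp+L\bigr).
\]
A vector $z$ lies in the last intersection if and only if there are $z_\mu\in L$ with $\pi_ez=\pi_ez_\mu$ whenever $\mu\in e$. This proves the first claim.

Since $\eta$ generates $\F^r$, we have $\pi_eL\neq0$ for all $e$. If $\dim_\C L=1$, each $\pi_e$ is thus injective on $L$, and the families $(z_\mu)$ in question are those that are constant on the components of $\Gamma$. So $\dim_\C\g w_V(0)^\perp$ is the number of components.
\end{proof}

For $S=-\mathrm{id}$ there is a closed formula over all three fields. By a \emph{helix of degree $d$ over $\F$} we mean a map
\[
\gamma\colon\C\to\F^{d+1},\qquad\gamma(x)=\sum_{j=0}^d a_j\,x^j\,\bar x^{\,d-j},
\]
whose coefficients are as follows.
\begin{itemize}
\item For $\F=\C$, they form an orthogonal basis of $\C^{d+1}$, with arbitrary lengths.
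\item For $\F=\R$, they form an orthogonal basis of $\C^{d+1}$ with $a_{d-j}=\bar a_j$.
\item For $\F=\HH=\C\oplus\C\mathbf j$, they form a basis of $\HH^{d+1}$, and there is an integer $s$ such that, for $j\neq l$, the product $a_j^*a_l$ lies in $\C\mathbf j$ if $j+l=s$ and is zero otherwise.
\end{itemize}

\begin{proposition}\label{prop:helix}
Let $S=-\mathrm{id}$. The curves $V(u)$ of admissible pairs are exactly the curves
\[
V(u)=\gamma(e^{iu})\,\F^{1\times k}\subset\F^{(d+1)\times k}\subset E,
\]
where $\gamma$ is a helix of degree $d\geq0$ over $\F$, $k\geq 1$, and the last inclusion is linear and isometric.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sphere} and the splitting into columns, we may assume that $E=\F^r$, $V=\eta\F$, and the spaces $V(u)$ span $E$. Suppose that (i) holds. Then $V(u)$ is the set of all $z\in\F^r$ such that $(Ux)^*z=0$ for all $U\in\g w_V$, where $x=x_1+ix_2=e^{iu}$. Thus $V(u)=\ker(x_1A_1+x_2A_2)$ for two $\F$-linear maps $A_1$ and $A_2$.

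We use a classical argument from Kronecker's theory of pencils; compare \cite[Chapter~XII]{Ga}. The real matrix $A_1+tA_2$ has nonzero kernel for all $t\in\R$, so it annihilates a nonzero polynomial vector $\sum_{j=0}^dc_jt^j$. Choose $d$ minimal, and put $c_j=0$ for $j\notin\{0,\dots,d\}$. Then
\[
A_1c_j+A_2c_{j-1}=0\qquad\text{for all }j\in\mathbb Z .
\]
We claim that $c_0,\dots,c_d$ are linearly independent over $\F$. Suppose that $\sum_{j=0}^dc_j\lambda_j=0$ is a nontrivial relation. The sequence $c'_l=\sum_{j=0}^dc_{l+j}\lambda_j$ satisfies the same recursion, and it vanishes for $l=0$ and for $|l|>d$. It is not zero, because $c'_{d-j_0}=c_d\lambda_{j_0}$ if $j_0$ is the least index with $\lambda_{j_0}\neq0$. Its parts with $l>0$ and $l<0$ satisfy the recursion separately. One of them gives a nonzero polynomial solution of degree less than $d$, a contradiction.

Hence $\gamma(x)=\sum_jc_jx_1^{d-j}x_2^j$ vanishes only at $x=0$. It follows that $V(u)=\gamma(e^{iu})\F$ and $r=d+1$. Since $e^{-uB}\gamma(e^{iu})\in V$ for all $u$, the polynomial $\delta(x)=d\gamma_x(Jx)-B\gamma(x)$ has the form $\gamma(x)\beta(x)$ with $\beta(x)\in\F$, for $x\neq 0$. The coordinates $x_1^d\beta$ and $x_2^d\beta$ of $\delta$ are homogeneous polynomials of degree $d$, so $\beta$ is constant. As $|\gamma(e^{iu})|$ is periodic, $\operatorname{Re}\beta=0$. If $\F=\HH$, we multiply $\gamma$ on the right by a unit quaternion to achieve $\beta\in i\R$. In all cases we may write $\beta=i(s-d)$ with $s\in\R$.

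Now expand $\gamma(x)=\sum_ja_jx^j\bar x^{\,d-j}$. The $a_j$ form a basis of $\F^{d+1}$ if $\F\neq\R$. If $\F=\R$, they form a basis of $\C^{d+1}$ with $a_{d-j}=\bar a_j$. The equation $\delta=\gamma\beta$ becomes
\begin{equation}\label{eq:B}
Ba_j=a_j\,i(2j-s).
\end{equation}
Write $a_j^*a_l=p_{jl}+p'_{jl}\mathbf j$ with $p_{jl},p'_{jl}\in\C$. The map defined by \eqref{eq:B} is skew-Hermitian if and only if
\[
(j-l)\,p_{jl}=0\quad\text{and}\quad(j+l-s)\,p'_{jl}=0\qquad\text{for all }j,l.
\]
If $s\notin\mathbb Z$, all $p'_{jl}$ vanish. So $\gamma$ is a helix in every case.

Conversely, given a helix, define $B$ by \eqref{eq:B}, taking $s=d$ if $\F\neq\HH$. Then $B$ is skew-Hermitian over $\F$, and $e^{uB}\gamma(1)\F=\gamma(e^{iu})\F$. Write $\gamma=\sum_jc_jx_1^{d-j}x_2^j$, and let $c^0,\dots,c^d$ be the basis with $(c^j)^*c_l=\delta_{jl}$. The maps $x\mapsto c^jx_2-c^{j+1}x_1$, $0\leq j<d$, and their $\F$-multiples lie in $\g w_V$. At $x=1$ they span $(c_0\F)^\perp=V^\perp$. Thus (i) holds.
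\end{proof}

\section{The classifications in Cahen--Wallach and Minkowski spaces}\label{sec:waves}

From now on, $\eta$ denotes a unit vector in $E$.

\begin{theorem}\label{th:CW}
On a Cahen--Wallach space $P_S$, each of the following functions $f$ defines a group $G_f$ of cohomogeneity one, and every cohomogeneity one action is of one of these types.
\begin{enumerate}[{\rm (1)}]
\item $f=u$. The orbits are the null hypersurfaces swept out by the Heisenberg group.
\item $f=v+\frac12\langle Qw,w\rangle+\lambda u$, where $Q$ is symmetric, $Q^2=S$ and $\lambda\in\R$. This requires $S$ to be positive definite.
\item $f=|\pr_V(e^{-uB}w)|^2$, where $(B,V)$ is one of the admissible pairs determined in Propositions~\ref{prop:sphere} and~\ref{prop:graph}.
\item $f=\langle w,e^{uB}\eta\rangle-\lambda u$, where $\lambda\neq0$, the pair $(B,\R\eta)$ is admissible, and $\eta$ is not orthogonal to $\ker(B^2-S)$. The last two conditions say that the graph $\Gamma$ is connected and has $0$ as a vertex.
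\end{enumerate}
\end{theorem}

\begin{proof}
We first exhibit enough elements of $\g g_f$. For (1) take $\cS\oplus\R\partial_v$. For (2) take $\partial_u-\lambda\partial_v$ and the $X_\xi$ with $\xi'=Q\xi$. For (3) take \eqref{eq:nil}. For (4) take $\g w_{\R\eta}$, $\partial_v$ and $\partial_u+B+X_\zeta$, where $\zeta=e^{uB}\zeta_0$ with $\zeta_0\in\ker(B^2-S)$ and $\langle\zeta_0,\eta\rangle=\lambda$.

Conversely, let $\g h\subset\g q_S$ have cohomogeneity one. For later use we also allow $S=0$. In that case we will show that the type is a linear function, or $|\pr_Vw|^2$, or $\langle w,\eta\rangle-u^2$.

Let $\g h_1$ be the ideal of $\g h$ that annihilates $u$. If $\g h_1=\g h$, the type is $u$. Otherwise
\[
\g h=\R X\oplus\g h_1,\qquad X=\partial_u+B+X_\zeta+c\,\partial_v .
\]
The action descends to the coordinates $(u,w)$. The group $H_1$ acts isometrically on each slice $\{u\}\times E$. The flow of $X$ permutes the slices isometrically and transitively, and it maps $H_1$-orbits to $H_1$-orbits. Hence $H_1$ has the same cohomogeneity on all slices, and this is zero or one.

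\medskip
\emph{Cohomogeneity zero on the slices.} Here $H_1$ is transitive on each slice, so the group $\hat H$ with Lie algebra $\g h+\R\partial_v$ is transitive on $P_S$. It normalizes $\g h$. Hence the spaces $\g h(p)$ form an $\hat H$-invariant integrable hyperplane distribution transverse to $\partial_v$. The one-form with this kernel and value $1$ on $\partial_v$ is $\hat H$-invariant, and therefore closed. It equals $df$ for an analytic function $f=v+\psi(u,w)$. By transitivity, the squared length
\begin{equation}\label{eq:eikonal}
2\psi_u+|\nabla\psi|^2-\langle Sw,w\rangle
\end{equation}
of $df$ is constant, where $\nabla$ refers to the variable $w$. Let $Q=\nabla^2\psi$ and $Y=\partial_u+\nabla\psi\cdot\partial_w$. Differentiating \eqref{eq:eikonal} twice in $w$ gives
\[
YQ=S-Q^2 .
\]
For fixed $u$, an element of $\hat H$ changes $v$ by an affine function of $w$, and it acts on $w$ by a motion whose linear part commutes with $S$. So all values of $Q$ are conjugate under the centralizer of $S$ in $O(E)$, and $\tr(SQ-\frac13Q^3)$ is constant. Its derivative along $Y$ is $\tr\bigl((S-Q^2)^2\bigr)$. We conclude that $Q^2=S$ and $YQ=0$.

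If $S=0$, then $Q=0$. If $S$ is invertible, it is positive definite, and $\nabla\psi(u,\cdot)$ is a local isometry from $(E,\langle S\cdot,\cdot\rangle)$ to $E$, hence affine. In both cases $Q$ is independent of $w$, and by $YQ=0$ it is constant. So $\psi=\frac12\langle Qw,w\rangle+\langle a(u),w\rangle+b(u)$. By \eqref{eq:eikonal}, $a'=-Qa$ and $2b'+|a|^2$ is constant. For $S=0$ this means that $f$ is affine. For invertible $S$, the curve $\xi=-\frac12Q^{-1}a$ lies in $\cS$, and composing $f$ with $\tau_\xi$ replaces $a$ by $a+Q\xi-\xi'=0$. Then $b'$ is constant, and we obtain (2).

\medskip
\emph{Cohomogeneity one on the slices.} The group $H$ permutes the graphs of the solutions $\xi\in\cS$ in $\R\times E$, and thus acts affinely on $\cS$. The subgroup $H_1$ acts isometrically for the quadratic form $|\xi(0)|^2+|\xi'(0)|^2$. By Lemma~\ref{lemma:affine}, after conjugation by some $\tau_\xi$, a linear subspace $\g w\subset\cS$ is an $H_1$-orbit. Evaluation at $u$ is $H_1$-equivariant, so $\g w(u)$ is an $H_1$-orbit in the slice over $u$.

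The flow of $X$ permutes the affine $H_1$-orbits in $\cS$, and these are parallel. Hence its linear part $\xi\mapsto e^{tB}\xi(\,\cdot-t)$ preserves $\g w$. This gives $\g w(u)=e^{uB}\g w(0)$. Put $V=\g w(0)^\perp\neq0$.

If $S$ is invertible, then $(B,V)$ is admissible. Indeed, $\g w\subset\g w_V$ gives (i). The linear parts of the elements of $H_1$ lie in $K_V$, so \S\ref{subsec:affine} gives (ii). If $S=0$, then $-B$ is the semisimple part of the operator $\xi\mapsto\xi'-B\xi$ on $\cS$. So $B$ preserves $\g w$, and $e^{uB}V=V$.

Suppose that $\dim V\geq2$. Then $\g w(u)$ is the only $H_1$-orbit of codimension at least two in its slice, so the flow of $X$ permutes these subspaces. The squared distance $|\pr_V(e^{-uB}w)|^2$ to $\g w(u)$ is therefore $H$-invariant, as required.

Suppose finally that $V=\R\eta$. The function $\langle w,e^{uB}\eta\rangle$ is $H_1$-invariant, and its derivative along $X$ is $\langle\zeta(u),e^{uB}\eta\rangle$. So $\g h$ annihilates
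\[
f=\langle w,e^{uB}\eta\rangle-\varphi(u),\qquad\text{where }\varphi'=\langle\zeta,e^{uB}\eta\rangle .
\]
If $S=0$, then $B\eta=0$ and $\varphi$ is a polynomial of degree at most two. If the degree is at most one, $f$ is affine. Otherwise we remove the lower terms of $\varphi$ by some $\tau_\xi$, and we reach $\langle w,\eta\rangle-u^2$ by the flow of $D$ and a choice of sign for $\eta$.

If $S$ is invertible, the operator $\xi\mapsto\xi'-B\xi$ is semisimple. So we can write $\zeta=e^{uB}\zeta_0+\xi'-B\xi$ with $\zeta_0\in\ker(B^2-S)$ and $\xi\in\cS$. Then $\varphi=\langle\zeta_0,\eta\rangle u+\langle\xi,e^{uB}\eta\rangle$ up to a constant, and $\tau_\xi$ removes the second term. We obtain (3) if $\langle\zeta_0,\eta\rangle=0$, and (4) otherwise.
\end{proof}

\begin{theorem}\label{th:Mink}
On the Minkowski space $\R^{1,n-1}$, $n\geq2$, each of the following functions $f$ defines a group $G_f$ of cohomogeneity one, and every cohomogeneity one action is of one of these types.
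\begin{enumerate}[{\rm (1)}]
\item A nonzero linear function. The orbits are parallel spacelike, timelike or null hyperplanes.
\item $f=q\circ\pr_W$, where $W$ is a nondegenerate subspace with $\dim W\geq2$. The generic orbits are cylinders over spheres, hyperbolic spaces or de Sitter spaces.
\item $f=\langle w,\eta\rangle-u^2$, for $n\geq3$. The orbits are parabolic cylinders.
\item $f=\langle w,\eta\rangle-\lambda\log u$ with $\lambda>0$, for $n\geq3$. The generic orbits are cylinders over exponential curves.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) use translations, and for (2) use $\g{so}(W)$ and the translations along $W^\perp$. For (3) and (4) use $\partial_v$ and the translations along $E\cap\eta^\perp$, together with $\partial_u+2X_{u\eta}$ and $D+\lambda X_\eta$, respectively.

Conversely, let $\g h$ have cohomogeneity one. If $H$ preserves a proper nondegenerate affine subspace, we may take this subspace to be $W^\perp$, and the type is (1) or (2). This happens when the linear part of $H$ preserves no null line. Indeed, every subspace invariant under the linear part is then nondegenerate, so Lemma~\ref{lemma:affine} provides a nondegenerate affine orbit.

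We may thus assume that $\g h\subset\R D\oplus\g q_0$. The case $\g h\subset\g q_0$ was settled in the previous proof, so let $X\in\g h\cap(D+\g q_0)$. Let $\g e$ be the algebra of Killing fields of $E$. The eigenspaces of $\ad(D)$ on $\R D\oplus\g q_0$ for $-1$, $0$ and $1$ are
\[
\R\partial_u,\qquad\R D\oplus\g e,\qquad
\g n=\{N_a=-u\nabla a\cdot\partial_w+a(w)\partial_v : a\text{ an affine function on }E\}.
\]
The algebra $\g n$ is abelian, and $[Y,N_a]=N_{Ya}$ for $Y\in\g e$. A translation in $u$ brings $X$ to the form $D+Y+N_a$ with $Y\in\g e$. On the three spaces above, the eigenvalues of $\ad(D+Y)$ have real parts $-1$, $0$ and $1$. So conjugation by an element of $\exp\g n$ gives $X=D+Y$, and $\g h$ is then the sum of its intersections $\g h_-$, $\g h_0$, $\g h_+$ with the three spaces.

\medskip
\emph{Neither $\partial_u$ nor $\partial_v$ lies in $\g h$.} The space of functions $a$ with $N_a\in\g h_+$ contains no nonzero constant. Its common zero set is therefore a nonempty affine subspace $P\subset E$, which is preserved by the projection of $\g h_0$ to $\g e$. Both $D$ and $\g h_+$ vanish on $\{0\}\times P\times\{0\}$. So this spacelike affine subspace is $H$-invariant.

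\medskip
\emph{Both $\partial_u$ and $\partial_v$ lie in $\g h$.} For $N_a\in\g h_+$ we have $[\partial_u,N_a]=-\nabla a\cdot\partial_w\in\g h_0$. Hence $\g h(p)=\R\partial_u\oplus\R\partial_v\oplus\g e_1(w)$, where $\g e_1$ is the projection of $\g h_0$ to $\g e$. So $\g e_1$ has cohomogeneity one on $E$, and it has an affine orbit $P\neq E$. The Lorentzian affine subspace $\R\times P\times\R$ is $H$-invariant.

\medskip
\emph{Exactly one of $\partial_u$ and $\partial_v$ lies in $\g h$.} If it is $\partial_u$, then $[[\partial_u,N_a],N_a]=-|\nabla a|^2\partial_v$ shows that $\g h_+=0$, and we interchange $u$ and $v$. So we may assume that $\partial_v\in\g h$ and $\g h_-=0$. The space
\[
\g e_2=(\g h\cap\g e)+\{\nabla a\cdot\partial_w:N_a\in\g h_+\}
\]
is a subalgebra of $\g e$ normalized by $Y$. For $u\neq0$ we have $\g h(p)=\R X_p\oplus\R\partial_v\oplus\g e_2(w)$, so $\g e_2$ has cohomogeneity one on $E$. If its orbits are an affine subspace $P$ and the tubes around it, then $Y$ preserves $P$, and $\R\times P\times\R$ is again $H$-invariant. Otherwise its orbits are the level sets of some $\langle w,\eta\rangle$, and $Y\langle w,\eta\rangle$ is a constant $\lambda$. We may assume $\lambda\geq0$. Then $\g h$ annihilates $\langle w,\eta\rangle-\lambda\log u$, and the type is (1) or (4).
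\end{proof}

For any subalgebra $\g k'\subset\g{so}(E)$, the algebra $\g k'\oplus\g n$ has cohomogeneity one and type $u$. Its orbits in the hyperplane $u=0$ are the sets $\{0\}\times(K'w)\times\R$. A classification of nonproper actions that took all orbits into account would therefore include the orbit structure of every orthogonal representation.

\section{The classifications in de Sitter and anti-de Sitter spaces}\label{sec:AdS}

The de Sitter space $\{q=1\}\subset\R^{1,n}$ needs no new argument. For $\g h\subset\g{so}_{1,n}$, the dimension of $\g h(p)$ is invariant under scaling of $p$ and is maximal on a dense subset of $\R^{1,n}$. So $\g h$ has cohomogeneity one on de Sitter space if and only if it has cohomogeneity one on $\R H^n$. By Cartan \cite{Ca}, the homogeneous hypersurfaces of $\R H^n$ are the horospheres, the totally geodesic hypersurfaces and the tubes around totally geodesic submanifolds. The types are therefore $\langle\,\cdot\,,e\rangle$ with $e$ null, and $q\circ\pr_W$ with $W$ nondegenerate, proper and nonzero. After a change of sign of the metric, this also covers $AdS^2$.

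For the other anti-de Sitter spaces we use the notation of \S\ref{subsec:AdS}.

\begin{theorem}\label{th:AdS}
On $AdS^n$, $n\geq3$, each of the following functions $f$ defines a group $G_f$ of cohomogeneity one, and every cohomogeneity one action is of one of these types.
\begin{enumerate}[{\rm (1)}]
\item $f=q\circ\pr_W$, where $W$ is a proper nonzero nondegenerate subspace of $\R^{2,n-1}$. This is the type of $\g{so}(W)\oplus\g{so}(W^\perp)$.
\item $f=|-z_0^2+z_1^2+\dots+z_k^2|^2$, where $n=2k+1$ and $\R^{2,2k}=\C^{1,k}$. This is the type of $\g u_1\oplus\g{so}_{1,k}$.
\item $f=\det$, where $n=4$ and $\R^{2,3}$ is the space of traceless self-adjoint endomorphisms of $\R^{1,2}$ with the trace form. This is the type of the irreducible subalgebra $\g{so}_{1,2}$.
\item $f=f(x)$, a nonconstant local analytic first integral of the vector field $x\mapsto Ax$ on $\R^2$, where $0\neq A\in\g{gl}_2(\R)$. This is the type of
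\[
\R A\oplus\Hom(\R^2,E)\oplus\R Z .
\]
\item $f=\langle w,\eta\rangle-x_2^2/x_1$, for $n\geq4$. This is the type of the subalgebra of $\g p_1$ obtained by adding the similarity $\frac12u\partial_u+w\cdot\partial_w+\frac32v\partial_v$ to the algebra of Theorem~\ref{th:Mink}\,{\rm (3)}.
\item $f=|\gamma(x)^*w'|^2/|\gamma(x)|^2$, where $\gamma$ is a helix of degree $d\geq1$ over $\F\in\{\R,\C,\HH\}$, and $w'$ is the component of $w$ in a subspace $\F^{(d+1)\times k}\subset E$, $k\geq1$. This is the type of
\[
\R I\oplus\R(J+B)\oplus\g k_V\oplus\g w_V\oplus\R Z,
\]
where $(B,V)$ is the admissible pair given by Proposition~\ref{prop:helix}.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), (2) and (3), the generic orbits in $\R^{2,n-1}$ have codimension two, with invariants $q$ and $f$. For (4) and (5), the claim follows from the two coordinate descriptions in \S\ref{subsec:AdS}. In (6) we have $f=|\pr_{V(u)}w|^2$ for $x=|x|e^{iu}$, so the given algebra annihilates $f$. By admissibility, at a point with $x=1$ and $f\neq0$ it spans a space of dimension
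\[
2+(\dim V-1)+(\dim E-\dim V)+1=n-1 .
\]

Conversely, let $\g h$ have cohomogeneity one. If $H$ preserves a proper nonzero nondegenerate subspace, the type is (1). If it preserves a degenerate subspace, it also preserves its radical. So there remain three cases.

\medskip
\emph{Irreducible groups.} Di Scala and Leistner \cite{DL} proved that a connected irreducible subgroup of $SO^0_{2,n-1}$ is conjugate to $SO^0_{2,n-1}$, to one of $U_{1,k}$, $SU_{1,k}$ and $U_1\cdot SO^0_{1,k}$ with $n=2k+1$, or to the irreducible $SO^0_{1,2}$ with $n=4$. The first three are transitive on $AdS^n$. The last two give (2) and (3).

\medskip
\emph{Groups with an invariant null line.} We may assume that $\g h\subset\g p_1$. Let $\g h_0$ be the ideal of $\g h$ that annihilates $x_1$. If $\g h_0=\g h$, the type is (4) with $A=\diag(0,1)$. Otherwise $\g h=\R X\oplus\g h_0$, where $Xx_1=-x_1$ and $\mathcal L_Xg=2g$. Then $\g h_0$ acts isometrically and with cohomogeneity one on $\R^{1,n-2}$, so Theorem~\ref{th:Mink} applies to it. Since $X$ normalizes $\g h_0$, it maps first integrals of $\g h_0$ to first integrals.

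Suppose that $\g h_0$ has the null linear type $u=x_2/x_1$. Then $Xu=bu+c$ for some constants $b$ and $c$, and so $Xx_2=cx_1+(b-1)x_2$. As $\g h_0$ annihilates both $x_1$ and $x_2$, the type of $\g h$ is (4).

In the other cases, $\g h_0$ has a local first integral $\rho$ whose differential has squared length $\pm1$. It is one of the following:
\[
\text{a nonnull linear function},\qquad|q\circ\pr_W|^{1/2},\qquad\langle w,\eta\rangle-u^2,\qquad\langle w,\eta\rangle-\lambda\log u,
\]
written in the coordinates of $\R^{1,n-2}$. Locally $X\rho$ is a function of $\rho$. Differentiating the squared length of $d\rho$ along $X$ shows that $X\rho=\rho+c$ for a constant $c$. Hence $\g h$ annihilates $x_1(\rho+c)$.

For the first and third functions, a translation removes $c$, and we obtain (1) with $\dim W=1$ and (5), respectively. For the second, $2c\rho=X(\rho^2)-2\rho^2$ is a polynomial. Since $\dim W\geq2$, this forces $c=0$, and we obtain (1). The fourth function cannot occur, because $X\rho$ is rational and $\rho$ is not.

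\medskip
\emph{Groups with an invariant null plane and no invariant null line.} We may assume that $\g h\subset\g p_2$. The projection $\bar{\g h}$ of $\g h$ to $\g{gl}_2(\R)$ is irreducible. So it contains $\g{sl}_2(\R)$, or it is conjugate to a subalgebra of $\C=\R I\oplus\R J$. If $\dim\bar{\g h}=1$, the type is (4).

Suppose that $\g{sl}_2(\R)\subset\bar{\g h}$. By the Levi--Malcev theorem, and since $\g{so}(E)$ is compact, we may assume that $\g{sl}_2(\R)\subset\g h$. The isotypic decomposition for this subalgebra is
\[
\g h=\g{sl}_2(\R)\oplus\Hom(\R^2,E_0)\oplus\bigl(\g h\cap(\R I\oplus\g{so}(E)\oplus\R Z)\bigr)
\]
for some subspace $E_0\subset E$. At a point $(x,0,y)\in AdS^n$, the first two summands span a space of dimension $3+\dim E_0$. Thus $E_0\neq E$. Now $H$ preserves the positive definite subspace $E\cap E_0^\perp$, and the type is (1).

We are left with $\bar{\g h}=\C$. Choose an element of $\g h$ whose component in $\g{gl}_2(\R)\oplus\g{so}(E)$ has the form $I+B_0$. On the two layers of the nilradical, the eigenvalues of $\ad(I+B_0)$ have real parts $-1$ and $-2$. After conjugation we therefore have $I+B_0\in\g h$, and then
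\[
\g h=\g l\oplus\g w\oplus\g z,\qquad\g l\subset\C\oplus\g{so}(E),\quad\g w\subset\Hom(\R^2,E),\quad\g z\subset\R Z .
\]
Choose $B$ with $J+B\in\g l$. Put $\g wx=\{Ux:U\in\g w\}$ and $V=(\g we_1)^\perp$. Since $\g l$ normalizes $\g w$, we have $(\g wx)^\perp=e^{uB}V$ for $x=|x|e^{iu}\neq0$.

Assume first that $V=0$. Then $\g z=0$, for otherwise there would be an open orbit. So $[\g w,\g w]=0$, which gives $\dim\g w\leq\dim E$. It follows that the evaluation $U\mapsto Ux$ is an isomorphism $\g w\to E$ for every $x\neq0$. The endomorphism $Ue_1\mapsto Ue_2$ of $E$ is symmetric, because $[\g w,\g w]=0$. It has no real eigenvalue $t$, because evaluation at $e_2-te_1$ is injective. Hence $E=0$ and $\g h=\R J\oplus\R I$. This is $\g u_1\oplus\g{so}_{1,1}$, which has type (2) with $k=1$.

Assume now that $V\neq0$. The squared distance $f=|\pr_{e^{uB}V}w|^2$ from $w$ to $\g wx$ is $H$-invariant. We claim that $(B,V)$ is admissible for $S=-\mathrm{id}$. Condition (i) follows from $\g w\subset\g w_V$. For (ii), note that $H$ is transitive on the nonzero values of $x$. The stabilizer of $x=e_1$ has Lie algebra $\g k'\oplus\g w\oplus\g z$, where $\g k'=\g h\cap\g{so}(E)\subset\g k_V$. This algebra must have an orbit of codimension one in $E$, so (ii) follows from \S\ref{subsec:affine}. By Proposition~\ref{prop:helix}, $f$ is the function attached to a helix of some degree $d$. The type is (1) if $d=0$, and (6) if $d\geq1$.
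\end{proof}

We close with some comments on family (6). If $d=1$, $\F\in\{\R,\C\}$ and $n$ is odd, then $B$ can be chosen to be a complex structure on $E$. In this case $J+B$ generates the Hopf flow and $f$ descends to complex hyperbolic space, where $V$ is a subspace of constant K\"ahler angle as in \cite{BB}. The first examples with $d=2$ occur on $AdS^6$. Their orbits are the level sets of
\[
a\,w_0+w_1\cos2u+w_2\sin2u,\qquad a>0,\quad x=|x|e^{iu}.
\]

Different degrees do give different actions. For $\F=\C$, say, the cone over the level set $f=c>0$ satisfies the equation $|\gamma(x)^*w'|^2+c\,|\gamma(x)|^2q=0$, of degree $2d+2$. This polynomial has degree one in $y$, and $|\gamma(x)|^2$ is a constant multiple of $|x|^{2d}$. If it were reducible over $\R$, it would therefore be divisible by $|x|^2$. That is impossible, since $x^{2d}$ has a nonzero coefficient in $|\gamma(x)^*w'|^2$. So $d$ can be read off from the orbits.

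\begin{thebibliography}{99}

\bibitem{AK} P.~Ahmadi, S.~M.~B.~Kashani, Cohomogeneity one anti de Sitter space $H^3_1$, \emph{Bull. Iranian Math. Soc.} \textbf{35} (2009).

\bibitem{ASH} P.~Ahmadi, S.~Safari, M.~Hassani, A classification of cohomogeneity one actions on the Minkowski space $\R^{3,1}$, \emph{Bull. Iranian Math. Soc.} \textbf{47} (2021).

\bibitem{Be} L.~B\'erard-Bergery, Sur de nouvelles vari\'et\'es riemanniennes d'Einstein, \emph{Inst. \'Elie Cartan} \textbf{6} (1982), 1--60.

\bibitem{BB} J.~Berndt, M.~Br\"uck, Cohomogeneity one actions on hyperbolic spaces, \emph{J. Reine Angew. Math.} \textbf{541} (2001), 209--235.

\bibitem{BDV} J.~Berndt, J.~C.~D\'iaz-Ramos, M.~J.~Vanaei, Cohomogeneity one actions on Minkowski spaces, \emph{Monatsh. Math.} \textbf{184} (2017), 185--200.

\bibitem{BD} J.~Berndt, M.~Dom\'inguez-V\'azquez, Cohomogeneity one actions on some noncompact symmetric spaces of rank two, \emph{Transform. Groups} \textbf{20} (2015), 921--938.

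\bibitem{BT} J.~Berndt, H.~Tamaru, Cohomogeneity one actions on symmetric spaces of noncompact type, \emph{J. Reine Angew. Math.} \textbf{683} (2013), 129--159.

\bibitem{CW} M.~Cahen, N.~Wallach, Lorentzian symmetric spaces, \emph{Bull. Amer. Math. Soc.} \textbf{76} (1970), 585--591.

\bibitem{Ca} \'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938), 177--191.

\bibitem{DKV} J.~C.~D\'iaz-Ramos, S.~M.~B.~Kashani, M.~J.~Vanaei, Cohomogeneity one actions on anti de Sitter spacetimes, \emph{Results Math.} \textbf{72} (2017), 515--536.

\bibitem{DS} A.~J.~Di Scala, Minimal homogeneous submanifolds in Euclidean spaces, \emph{Ann. Global Anal. Geom.} \textbf{21} (2002), 15--18.

\bibitem{DL} A.~J.~Di Scala, T.~Leistner, Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$, \emph{Israel J. Math.} \textbf{182} (2011), 103--121.

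\bibitem{Ga} F.~R.~Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{HS} G.~Hochschild, J.-P.~Serre, Cohomology of Lie algebras, \emph{Ann. of Math.} \textbf{57} (1953), 591--603.

\bibitem{KO} I.~Kath, M.~Olbrich, Compact quotients of Cahen--Wallach spaces, \emph{Mem. Amer. Math. Soc.} \textbf{262} (2019), no.~1264.

\bibitem{Ko} A.~Kollross, A classification of hyperpolar and cohomogeneity one actions, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 571--612.

\bibitem{Ma} M.~A.~Magid, Lorentzian isoparametric hypersurfaces, \emph{Pacific J. Math.} \textbf{118} (1985), 165--197.

\bibitem{OST} T.~Otero, I.~Solonenko, H.~Tamaru, Cohomogeneity one actions on symmetric spaces of mixed type, arXiv:2606.19323.

\bibitem{SS} V.~Sanmart\'in-L\'opez, I.~Solonenko, Classification of cohomogeneity-one actions on symmetric spaces of noncompact type, arXiv:2501.05553.

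\bibitem{Xi} L.~Xiao, Lorentzian isoparametric hypersurfaces in $H_1^{n+1}$, \emph{Pacific J. Math.} \textbf{189} (1999), 377--397.

\end{thebibliography}
\end{document}
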